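\documentclass[11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,xcolor}
\usepackage{hyperref}

\newcommand{\sfd}{{\sf d}}
\newcommand{\X}{{\rm X}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\mm}{\mathfrak m}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\RCD}{{\sf RCD}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}
\newcommand{\step}[2]{\smallskip\noindent{\color{blue}\textsc{Step #1}}: \emph{#2}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
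\numberwithin{equation}{section}

\begin{document}

\title[Perimeter minimizers without a dimension bound]{Regularity of perimeter minimizers and\\ BV-extension domains without a dimension bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a regularity theorem for sets that minimize the perimeter up to a volume term in $\RCD(K,\infty)$ spaces. The boundary of such a set has measure zero, it is touched by balls from both sides at perimeter-almost every point, and the distance from it satisfies the sharp Laplacian and Heintze--Karcher comparisons. Neither doubling nor local compactness is assumed. It follows that the isoperimetric profile of every $\RCD(K,\infty)$ probability space satisfies $I''\le -K/I$, and that bounded domains in $\RCD(K,\infty)$ spaces can be approximated from inside by $BV$-extension domains. We also show that both the regularity and the approximation fail in general metric measure spaces. This answers two questions of Koivu, Lu\v{c}i\'c and Rajala.
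\end{abstract}

\maketitle

\section{Introduction}

This paper concerns sets that minimize the perimeter, up to a volume term, in metric measure spaces $(\X,\sfd,\mm)$ of possibly infinite dimension. Such sets arise as isoperimetric regions, and also when a rough set is to be replaced by a better one. Koivu, Lu\v{c}i\'c and Rajala \cite{KLR} used the functional $F\mapsto\Per(F)+\lambda\mm(\Omega\setminus F)$ to show that a bounded open set $\Omega$ in an arbitrary metric measure space contains closed $BV$-extension sets of almost full measure. They asked whether the minimizers have closed representatives, and whether the extension sets can be chosen to be domains \cite[Questions 5.2 and 5.3]{KLR}. A more basic problem lies behind both questions: without a bound on the dimension, what prevents a minimizer and its complement from both being dense?

In doubling spaces with a Poincar\'e inequality this is prevented by density estimates, which imply that the boundary of a minimizer has measure zero \cite{KKLS,APP}. Even there the open representative may fail to be an extension set \cite[Example 4.1]{KLR}, and closed representatives behave better \cite{CKLR}. Much more is known under a lower Ricci curvature bound. On manifolds, the inequality of Heintze and Karcher \cite{HK} controls the tubes around a minimizer. The second variation gives differential inequalities for the isoperimetric profile \cite{BP,Bayle}, on which E.~Milman based the equivalence of concentration and isoperimetry \cite{Milman}. In $\RCD(K,N)$ spaces with $N<\infty$, the Laplacian comparison for the distance from a minimal boundary is due to Mondino and Semola \cite{MS} when $\mm=\mathcal H^N$, and to Gigli, Mondino and Semola \cite{GMS} in general. For $\mm=\mathcal H^N$, isoperimetric sets and the profile were treated by Antonelli, Pasqualetto, Pozzetta and Semola \cite{APPS}. This nonsmooth theory starts from the density estimates, whose constants degenerate as $N\to\infty$.

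The class $\RCD(K,\infty)$ of \cite{AGS,AGMR} contains limits of manifolds of unbounded dimension, as well as Gaussian and other log-concave measures on Hilbert spaces. These spaces need not be doubling or locally compact. The heat flow yields isoperimetric inequalities in them \cite{BL,AM}, but we know of no earlier regularity theorem for individual minimizers in this generality. We prove one in Theorem \ref{thm:main}: the boundary of a minimizer has measure zero, and the signed distance $\delta$ from it satisfies the sharp Laplacian comparison. For instance, if $\Per(E)\le\Per(F)+\Lambda\mm(E\triangle F)$ for all $F$, then
\[
\mm(\{0<\pm\delta<t\})\le\Per(E)\int_0^te^{\Lambda s-Ks^2/2}\,\d s\qquad\text{for all }t>0,
\]
and perimeter-almost every boundary point is touched by balls from both sides (Corollary \ref{cor:HK}). The theorem also covers local minimizers and volume constraints.

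Since density estimates are not available, we construct the distance function before knowing anything about the boundary. We replace the perimeter by an energy of Modica--Mortola type \cite{MM} with a Gaussian transition profile. Up to lower order terms its minimizers solve $\eps^2\Delta f=f(|\nabla f|^2-1)$. A gradient bound in the spirit of Modica \cite{Modica} is therefore also a one-sided bound on $\Delta f$, and both bounds survive as $\eps\to0$. Writing a phase field in terms of an approximate distance function is an idea from \cite{ESS,Ilmanen}, and the Gaussian profile is familiar from \cite{BL}. Our main estimate is a gradient bound that is precise to order $\eps^2$, is localized along the normal rays, and uses only the dimension-free Bochner inequality.

After the preliminaries of Section \ref{sec:preli}, the regularity theorem is proved in Section \ref{sec:reg}. In Section \ref{sec:ext} we show that the two questions from \cite{KLR} have positive answers in $\RCD(K,\infty)$ spaces (Proposition \ref{prop:closed} and Theorem \ref{thm:domain}) and negative answers in general (Example \ref{ex:lines}). In Section \ref{sec:iso} we prove the sharp inequality $I''\le-K/I$ for the isoperimetric profile (Theorem \ref{thm:profile}). Section \ref{sec:q} collects some problems that the method leaves open.

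\section{Preliminaries}\label{sec:preli}

Throughout, $(\X,\sfd)$ is complete and separable, and $\mm$ is a Borel measure that is finite and positive on balls. For a locally Lipschitz function we write $\lip_a(u)(x)=\inf_{r>0}\Lip(u;B_r(x))$. The notation $A\Subset U$ means that $A$ is bounded and has positive distance from $\X\setminus U$. We set $\dist(x,\emptyset)=\infty$ and $s^\pm=\max\{\pm s,0\}$.
\medskip

\paragraph{\bf Sets of finite perimeter.}
The total variation of $u$ on an open set $A$ is
\[
|Du|(A)=\inf\Big\{\liminf_{i\to\infty}\int_A\lip_a(u_i)\,\d\mm:\ u_i\text{ locally Lipschitz on }A,\ u_i\to u\text{ in }L^1_{\rm loc}(A)\Big\}.
\]
It extends to a Borel measure. We write $\Per(E;\cdot)=|D\chi_E|$ and $\Per(E)=\Per(E;\X)$. We freely use lower semicontinuity and locality on open sets, subadditivity, and the coarea formula $|Du|(A)=\int_\R\Per(\{u>t\};A)\,\d t$; see \cite{Mir,DM}. If $u\colon\X\to[0,1]$ is integrable and $|Du|(\X)<\infty$, there are Lipschitz functions $v_i\colon\X\to[0,1]$ with bounded support such that
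\begin{equation}\label{eq:approx}
v_i\to u\ \text{ in }L^1(\mm),\qquad\int\lip_a(v_i)\,\d\mm\to|Du|(\X),
\end{equation}
see \cite[Theorem 4.5.3]{DM}. For open $A$, the space $BV(A)$ has the norm $\|u\|_{L^1(A)}+|Du|(A)$. We call $A$ a \emph{$BV$-extension set} if every $u\in BV(A)$ has an extension to $\X$ whose norm is at most a fixed multiple of that of $u$. A \emph{domain} is a nonempty connected open set.

For a Borel set $E$, let $E^{\rm in}$ be the union of the open balls $B$ with $\mm(B\setminus E)=0$, and put
\[
E^{\rm out}=(\X\setminus E)^{\rm in},\qquad \partial E=\X\setminus(E^{\rm in}\cup E^{\rm out}).
\]
The symbol $\partial E$ always has this meaning. We have $\mm(E^{\rm in}\setminus E)=\mm(E^{\rm out}\cap E)=0$ and $\spt\Per(E;\cdot)\subset\partial E$. If $\mm(\partial E)=0$, then $E^{\rm in}$ is an open and $\X\setminus E^{\rm out}$ a closed representative of $E$. The \emph{signed distance} $\delta$ equals $-\dist(\cdot,\partial E)$ on $E^{\rm in}$ and $\dist(\cdot,\partial E)$ elsewhere. In a length space it is $1$-Lipschitz, unless $E$ or its complement is null, in which case $\delta\equiv\pm\infty$.

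\begin{definition}[Minimizers]\label{def:min}
Let $U\subset\X$ be open, let $\Lambda_+,\Lambda_-\ge0$, and let $h\colon\R\to\R$ be Lipschitz, with $h=0$ if $\mm(\X)=\infty$. A set $E$ of finite measure and finite perimeter is a \emph{$(\Lambda_+,\Lambda_-,h)$-minimizer in $U$} if
\[
\Per(E)-h(\mm(E))\le\Per(F)-h(\mm(F))+\Lambda_+\mm(E\setminus F)+\Lambda_-\mm(F\setminus E)
\]
for every Borel set $F$ with $E\triangle F\Subset U$.
\end{definition}

The function $h$ is needed only for isoperimetric sets.
\medskip

\paragraph{\bf Lower Ricci curvature bounds.}
Except in Example \ref{ex:lines}, $(\X,\sfd,\mm)$ is an $\RCD(K,\infty)$ space for some $K\in\R$. We use the standard calculus for the Hilbert space $W^{1,2}$, the pointwise product $\nabla u\cdot\nabla v$, the Laplacian $\Delta$ with domain $D(\Delta)\subset L^2(\mm)$, and the heat flow $P_t$; see \cite{GP}. In particular, $\nabla u=0$ a.e.\ on each level set of $u$, and $|Du|\le|\nabla u|\mm\le\lip_a(u)\mm$ for locally Lipschitz $u$. If equi-Lipschitz functions converge pointwise, their gradients converge weakly in $L^2$ on bounded sets. The curvature bound enters only through the following three facts. The first two are from \cite{AGS,AGMR} and the third is from \cite[Section 3]{Savare}.

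\begin{itemize}
\item[(R1)] $\X$ is a length space, and every $u\in W^{1,2}$ with $|\nabla u|\le L$ has an $L$-Lipschitz representative.
\item[(R2)] $\Lip(P_tu)\le C_Kt^{-1/2}\|u\|_\infty$ for $u\in L^2\cap L^\infty$ and $0<t\le1$. Also $\Lip(P_tu)\le e^{-Kt}\Lip(u)$ for Lipschitz $u$ with bounded support.
\item[(R3)] Let ${\rm Test}(\X)$ consist of the bounded Lipschitz functions $u\in D(\Delta)$ with $\Delta u\in W^{1,2}$. This class is stable under composition with smooth functions vanishing at $0$. If $u\in{\rm Test}(\X)$, then $|\nabla u|^2\in W^{1,2}$, and for all nonnegative $\varphi\in W^{1,2}$
\[
-\frac12\int\nabla\varphi\cdot\nabla|\nabla u|^2\,\d\mm\ge\int\varphi\big(\nabla u\cdot\nabla\Delta u+K|\nabla u|^2\big)\,\d\mm .
\]
\end{itemize}

We record two well-known consequences.

\begin{lemma}\label{lma:basic}
\begin{itemize}
\item[i)] If $u\in D(\Delta)$ and $u,\Delta u\in L^\infty$, then $u$ is Lipschitz.
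\item[ii)] A sequence of functions $u_n\colon\X\to[0,1]$ that is bounded in $W^{1,2}$ or in $BV(\X)$ has an a.e.\ convergent subsequence.
\end{itemize}
\end{lemma}

\begin{proof}
For i), apply (R2) to $u=P_1u-\int_0^1P_t\Delta u\,\d t$. For ii), we have $\|u-P_tu\|_2\le\sqrt t\,\||\nabla u|\|_2$ by the spectral theorem, and $\|u-P_tu\|_1\le2C_K\sqrt t\,|Du|(\X)$ by (R2), duality and \eqref{eq:approx}. For fixed $t$ the functions $P_tu_n$ are uniformly bounded and equi-Lipschitz, so by separability a subsequence converges pointwise. Hence $(u_n)$ is totally bounded in $L^1$ of each ball.
\end{proof}

\section{Regularity of minimizers via phase transitions}\label{sec:reg}

This section is devoted to our main result, Theorem \ref{thm:main}. Its proof needs two results on an approximating functional, which we now introduce. Fix
\begin{itemize}
\item a bounded Lipschitz function $g\colon\X\to\R$ that exceeds a positive constant outside a bounded set;
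\item a Lipschitz function $h\in C^1(\R)$, with $h=0$ if $\mm(\X)=\infty$;
\item a smooth even function $\theta\colon\R\to[0,1]$ that is nonincreasing on $[0,\infty)$, equals $1$ near $0$ and vanishes outside $[-\frac12,\frac12]$.
\end{itemize}
For small $\eps>0$ put
\[
R=\eps^{-2},\qquad\gamma(s)=\frac{e^{-s^2/\eps^2}}{\eps\sqrt\pi},\qquad\tau(s)=1-\frac{s^2}{R^2},
\]
and define on $[-R,R]$
\[
W(s)=\int_s^R\frac{t}{\eps^2}\gamma(t)\tau(t)\,\d t,\qquad G(s)=\int_s^R\gamma(t)\theta(t)\,\d t,\qquad V(s)=\int_s^R\gamma(t)\tau(t)\,\d t .
\]
The function $W$ is even and vanishes only at $\pm R$. Since $\gamma'(s)=-2s\gamma(s)/\eps^2$, for small $\eps$ we have
\begin{equation}\label{eq:W}
0\le2W\le\gamma\ \text{ on }[-R,R],\qquad2W\ge(1-\eps)\gamma\ \text{ on }[-\tfrac12,\tfrac12].
\end{equation}
Moreover, both $G(s)-\int_s^\infty\gamma$ and $V(s)-\int_s^\infty\gamma$ tend to $0$ uniformly as $\eps\to0$. For $f\colon\X\to[-R,R]$ with $R-f\in W^{1,2}$ let
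\[
e_\eps(f)=\int\Big(\frac12\gamma(f)|\nabla f|^2+W(f)\Big)\d\mm,\qquad
\mathcal E_\eps(f)=e_\eps(f)+\int g\,G(f)\,\d\mm-h\Big(\int V(f)\,\d\mm\Big).
\]
Here $f$ plays the role of a signed distance, $G(f)$ and $V(f)$ that of a characteristic function, and $e_\eps(f)$ that of the perimeter. The factor $\tau$ only serves to keep $f$ bounded.

\begin{lemma}\label{lma:phase}
The functional $\mathcal E_\eps$ has a minimizer. Every minimizer $f$ satisfies $R-f\in{\rm Test}(\X)$ and
\begin{equation}\label{eq:EL}
\Delta f=fQ+\psi(f)-g\,\theta(f),\qquad\text{where}\quad Q=\frac{|\nabla f|^2-1}{\eps^2},\quad\psi(s)=\eps^2s^3+H\tau(s),
\end{equation}
and $H=h'(\int V(f)\,\d\mm)$. For every set $E$ of finite measure and finite perimeter,
\begin{equation}\label{eq:limsup}
\limsup_{\eps\to0}\,\min\mathcal E_\eps\le\Per(E)+\int_Eg\,\d\mm-h(\mm(E)).
\end{equation}
\end{lemma}

\begin{proof}
The map $s\mapsto\int_s^R\sqrt\gamma$ is a diffeomorphism of $[-R,R]$ onto an interval $[0,\ell]$. In the variable $w=\int_f^R\sqrt\gamma$ the functional becomes
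\[
\int\Big(\frac12|\nabla w|^2+\widetilde W(w)+g\,\widetilde G(w)\Big)\d\mm-h\Big(\int\widetilde V(w)\,\d\mm\Big).
\]
The functions $\widetilde W,\widetilde G,\widetilde V$ are smooth on $[0,\ell]$, vanish at $0$, and have zero derivative at both endpoints. Since $W''(R)>0$ and $G(-R)>0$, we have $\widetilde W(w)+\widetilde G(w)\ge c_\eps w^2$. By the assumptions on $g$ and $h$, minimizing sequences are thus bounded in $W^{1,2}$. Lemma \ref{lma:basic} ii) and Fatou's lemma give a minimizer.

Extend the three functions by constants to $C^{1,1}$ functions on $\R$. Truncation to $[0,\ell]$ does not increase the functional, so a minimizer $w$ is minimal in all of $W^{1,2}$. Hence
\[
\Delta w=\widetilde W'(w)+g\,\widetilde G'(w)-H\widetilde V'(w)\in W^{1,2}\cap L^\infty .
\]
By Lemma \ref{lma:basic} i) and (R3), both $w$ and $R-f$ belong to ${\rm Test}(\X)$. The chain rule gives
\[
\Delta f=\eps^{-2}f\big(|\nabla f|^2-\tau(f)\big)-g\,\theta(f)+H\tau(f),
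\]
which is \eqref{eq:EL}.

For \eqref{eq:limsup} we average over level sets, as in \cite{ADG}. Let $v\colon\X\to[0,1]$ be Lipschitz with bounded support, and let $N$ be the closed $2$-neighbourhood of the support. Let $\zeta$ be the odd function that is the identity on $[0,1]$, maps $[1,2]$ affinely and increasingly onto $[1,R]$, and equals $R$ on $[2,\infty]$. For $0<t<1$ put
\[
\delta_t=\dist(\cdot,\{v\ge t\})-\dist(\cdot,\{v<t\}),\qquad f_t=\zeta(\delta_t).
\]
Then $R-f_t$ is Lipschitz and vanishes outside $N$, and by \eqref{eq:W}
\[
e_\eps(f_t)\le\int_0^1(-\gamma'(s))\,\mm(\{|\delta_t|<s\})\,\d s+2R^2\gamma(1)\mm(N).
\]
If $|\delta_t(x)|<s$, then $t$ lies between the infimum and the supremum of $v$ on $B_s(x)$. Therefore
\[
\int_0^1\mm(\{|\delta_t|<s\})\,\d t\le2s\int\Lip(v;B_s(x))\,\d\mm(x).
\]
The measures $-2s\gamma'(s)\,\d s$ on $(0,1)$ have mass at most $1$ and concentrate at $0$ as $\eps\to0$. Also $R^2\gamma(1)\to0$, and for a.e.\ $t$ both $G(f_t)$ and $V(f_t)$ tend to $\chi_{\{v>t\}}$ in $L^1$. Integrating $\min\mathcal E_\eps\le\mathcal E_\eps(f_t)$ in $t$, we get
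\[
\limsup_{\eps\to0}\,\min\mathcal E_\eps\le\int\lip_a(v)\,\d\mm+\int gv\,\d\mm-\int_0^1h(\mm(\{v>t\}))\,\d t .
\]
The last integral differs from $h(\mm(E))$ by at most $\Lip(h)\|v-\chi_E\|_1$, so \eqref{eq:approx} gives \eqref{eq:limsup}.
\end{proof}

The next proposition is the key estimate. The Lipschitz constant of $g$ does not appear in \eqref{eq:key}, and this is the purpose of the cutoff $\theta$. The function $\rho$ will localize the estimate.

\begin{proposition}\label{prop:key}
Let $\rho\in D(\Delta)$ satisfy $\rho,\Delta\rho\in L^\infty$ and $\Lip(\rho)<1$. Let $a_+,a_-\colon\R\to[0,\infty)$ be smooth and nondecreasing, with compactly supported derivatives. Let $\eta>0$, and suppose that
\[
-a_+(-\rho)\le g\le a_-(-\rho),\qquad2\Lip(g)\int_0^\infty\theta\le\eta .
\]
Then for all sufficiently small $\eps$, every minimizer $f$ of $\mathcal E_\eps$ is $(1+\eta)$-Lipschitz and
\begin{equation}\label{eq:key}
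\pm\big(\Delta f-\psi(f)\big)\le a_\pm(|f|-\rho)-K|f|+\eta(1+|f|)\qquad\text{a.e.\ on }\{\pm f>0\}.
\end{equation}
\end{proposition}

\begin{proof}
Constants $C$ are independent of $\eps$ and $f$. Put $L=2\Lip(g)$, and for $\pm s>0$ and $|t|\le\|\rho\|_\infty$ define
\[
\beta(s,t)=\eta-K+\frac1{|s|}\Big(a_\pm(|s|-t)\big(1-\theta(s)\big)+L\int_0^{|s|}\theta\Big).
\]
This function is constant near $s=0$, so it extends smoothly. It satisfies $\beta\ge-K$, it is bounded together with its derivatives of order at most two, and $|\partial_s\beta|\le C/(1+s^2)$. We claim that
\[
Z\coloneqq Q-\beta(f,\rho)\le0\qquad\text{a.e.}
\]
The claim gives $|\nabla f|^2\le1+C\eps^2$, and hence the Lipschitz bound by (R1). Inserted into \eqref{eq:EL}, it also gives \eqref{eq:key}, because
\begin{equation}\label{eq:gbound}
\mp g\le a_\pm(-\rho)\le a_\pm(|f|-\rho).
\end{equation}

To prove the claim we compute a.e.\ on $\{Z>0\}$. There $|\nabla f|^2\ge1-|K|\eps^2$, so for small $\eps$ we have $|\nabla f|^2\ge\frac12$ and $|\nabla f|\ge|\nabla\rho|$. In particular $f\ne0$ a.e.\ on this set. Where $\pm f>0$, with $a_\pm$ evaluated at $|f|-\rho$ and $\theta$ at $f$,
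\begin{align*}
\nabla f\cdot\nabla\big(f\beta(f,\rho)\big)&=\big(\eta-K+a_\pm|\theta'|+L\theta\big)|\nabla f|^2+a_\pm'(1-\theta)\big(|\nabla f|^2\mp\nabla f\cdot\nabla\rho\big),\\
-\nabla f\cdot\nabla\big(g\,\theta(f)\big)&=\pm g|\theta'||\nabla f|^2-\theta\,\nabla f\cdot\nabla g\ge-\big(a_\pm|\theta'|+L\theta\big)|\nabla f|^2 .
\end{align*}
The last term of the first line is nonnegative, and $\psi'\ge-H^2\eps^6/3$ with $|H|\le\Lip(h)$. Writing $fQ=fZ+f\beta(f,\rho)$ in \eqref{eq:EL}, we obtain
\begin{equation}\label{eq:bochner}
\nabla f\cdot\nabla\Delta f+K|\nabla f|^2\ge f\,\nabla f\cdot\nabla Z+(Z+\eta-C\eps^6)|\nabla f|^2 .
\end{equation}
Still on $\{Z>0\}$, we have $|\nabla f|^2\le C(1+Z)$. Since $\eps^2|f|\le1$, we also have $|\Delta f|\le C(1+f^2)(1+Z)$. The chain rule and the bounds on $\beta$ yield
\begin{equation}\label{eq:barrier}
\big|\Delta\big(\beta(f,\rho)\big)\big|\le C(1+Z).
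\end{equation}

The function $Z^+$ is bounded. It belongs to $W^{1,2}$, being a Lipschitz function of $(|\nabla f|^2,R-f,\rho)$ that vanishes at the origin. Apply (R3) with $\varphi=(Z^+)^p$, $p\ge2$, and use $|\nabla f|^2=1+\eps^2Z+\eps^2\beta(f,\rho)$. The contribution of $\beta$ is controlled by \eqref{eq:barrier} and carries a factor $\eps^2$, so for small $\eps$ it is absorbed by the last term of \eqref{eq:bochner}. Thus, for every $p\ge2$,
\[
\frac{p\eps^2}2\int(Z^+)^{p-1}|\nabla Z|^2\,\d\mm+\frac14\int(Z^+)^{p+1}\,\d\mm\le R\Lip(f)\int(Z^+)^p|\nabla Z|\,\d\mm .
\]
The right-hand side is at most
\[
2R^2\Lip(f)^2\int(Z^+)^{p-1}|\nabla Z|^2\,\d\mm+\frac18\int(Z^+)^{p+1}\,\d\mm .
\]
Taking $p$ large, with $\eps$ and $f$ fixed, we conclude that $Z^+=0$.
\end{proof}

We can now prove the regularity theorem. Given a set $E$ with signed distance $\delta$ and an open set $U$, write
\[
U^\pm=\{x\in\X:\ 0<\pm\delta(x)<\dist(x,\X\setminus U)\}.
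\]
If $U=\X$ and $\partial E\neq\emptyset$, these are $E^{\rm out}$ and $E^{\rm in}$.

\begin{theorem}\label{thm:main}
Let $(\X,\sfd,\mm)$ be an $\RCD(K,\infty)$ space, and let $E$ be a $(\Lambda_+,\Lambda_-,h)$-minimizer in an open set $U$. Then the following hold.
\begin{itemize}
\item[i)] $\mm(\partial E\cap U)=0$ and $\partial E\cap U=\spt\Per(E;\cdot)\cap U$.
\item[ii)] $|\nabla\delta|=1$ a.e.\ on $U^+\cup U^-$.
\item[iii)] There is $H\in\R$ with $|H|\le\Lip(h)$, equal to $h'(\mm(E))$ if $h\in C^1$, such that for both signs and every Lipschitz function $\varphi\ge0$ with bounded support
\begin{equation}\label{eq:main}
-\int_{U^\pm}\nabla\varphi\cdot\nabla|\delta|\,\d\mm\le\int_U\varphi\,\d\Per(E;\cdot)+\int_{U^\pm}\varphi\,\big(\Lambda_\pm\pm H-K|\delta|\big)\,\d\mm .
\end{equation}
In particular, $\Delta|\delta|\le\Lambda_\pm\pm H-K|\delta|$ weakly in $U^\pm$.
\end{itemize}
\end{theorem}

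\begin{proof}
We may assume that $E$ and $\X\setminus E$ have positive measure, since otherwise $\partial E$ and $U^\pm$ are empty. Fix $x_0\in\X$ and $r>0$, and put
\[
\rho=\min\big\{\dist(\cdot,\X\setminus U),\ (r^{-1}-\sfd(\cdot,x_0))^+\big\}.
\]
The number $r$ tends to zero only in the last step. We pass to subsequences without relabelling.

\step{1}{Choice of the approximating functions.}
For $n\ge2$ let
\[
\rho_n=(n-1)e^{-|K|/n}\int_0^{1/n}P_t\rho\,\d t .
\]
Then $\rho_n$ and $\Delta\rho_n$ are bounded, and $\Lip(\rho_n)<1$ by (R2). Also $\rho_n\to\rho$ in $L^2$, hence pointwise. Fix a smooth nondecreasing function $\alpha$ with $\alpha=0$ on $(-\infty,-2r]$ and $\alpha=1$ on $[-r,\infty)$. Take Lipschitz functions $v_n\colon\X\to[0,1]$ with bounded support and $\|v_n-\chi_E\|_1\le n^{-2}$, and set
\[
a_{n,\pm}=\Lambda_\pm+r+n\alpha,\qquad g_n=a_{n,-}(-\rho_n)(1-v_n)-a_{n,+}(-\rho_n)v_n .
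\]
Let $h_n\in C^1$ converge uniformly to $h$ with $\Lip(h_n)\le\Lip(h)$, taking $h_n=h$ if $h\in C^1$. Choose $\theta_n$ so that Proposition \ref{prop:key} applies to these data with $\eta=1/n$. Finally choose $\eps_n\le1/n$ so small that the conclusion of that proposition holds, that $\min\mathcal E_{\eps_n}$ exceeds the right-hand side of \eqref{eq:limsup} by at most $1/n$, and that $G_n(s)$ and $V_n(s)$ are within $1/n$ of $\int_s^\infty\gamma_n$. The index $n$ marks the objects built from these data.

Let $f_n$ be a minimizer and $u_n=G_n(f_n)$. Replacing $v_n$ by $\chi_E$ changes $g_n$ by $O(1/n)$ in $L^1$. Hence
\begin{equation}\label{eq:energy}
\begin{split}
e_{\eps_n}(f_n)&+\int_Ea_{n,+}(-\rho_n)(1-u_n)\,\d\mm+\int_{\X\setminus E}a_{n,-}(-\rho_n)u_n\,\d\mm\\
&\le\Per(E)-h(\mm(E))+h\Big(\int V_n(f_n)\,\d\mm\Big)+o(1).
\end{split}
\end{equation}
The right-hand side is bounded. By \eqref{eq:W}, for every fixed $M$,
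\begin{equation}\label{eq:lower}
(1-\eps_n)\int|\nabla u_n|\,\d\mm\le e_{\eps_n}(f_n),\qquad\mm(\{|f_n|\le M\eps_n\})=O(\eps_n).
\end{equation}

\step{2}{Convergence to $E$.}
By Lemma \ref{lma:basic} ii), $u_n$ converges a.e., and by the second part of \eqref{eq:lower} the limit is a characteristic function $\chi_F$. On $\{\rho<r\}$ the weights in \eqref{eq:energy} tend to infinity. So, by Fatou's lemma, $E\triangle F\subset\{\rho\ge r\}\Subset U$ up to a null set, and
\[
\limsup_{n\to\infty}e_{\eps_n}(f_n)+(\Lambda_++r)\mm(E\setminus F)+(\Lambda_-+r)\mm(F\setminus E)\le\Per(E)-h(\mm(E))+h(\mm(F)).
\]
By \eqref{eq:lower} the first term is at least $\Per(F)$. The minimality of $E$ now forces $F=E$ a.e., and then $\limsup_n\int|\nabla u_n|\,\d\mm\le\Per(E)$. We may assume that the constants $H_n$ in \eqref{eq:EL} converge to some $H$, which equals $h'(\mm(E))$ if $h\in C^1$.

For a.e.\ $x\in E$ we have $f_n(x)<0$ for large $n$, and for a.e.\ $x\notin E$ we have $f_n(x)>0$ for large $n$. Since $\Lip(f_n)\le1+1/n$, the functions $f_n$ are uniformly bounded on bounded sets, and we may assume that they converge pointwise to a $1$-Lipschitz function $f$. It satisfies $f\le0$ a.e.\ on $E$ and $f\ge0$ a.e.\ on $\X\setminus E$. Consequently
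\begin{equation}\label{eq:signs}
\{f<0\}\subset E^{\rm in},\qquad\{f>0\}\subset E^{\rm out},\qquad f=0\text{ on }\partial E,\qquad|f|\le|\delta| .
\end{equation}
At this point $f$ could still vanish identically.

Define $\omega_n^+=2(G_n(0)-u_n)^+$ and $\omega_n^-=2(u_n-G_n(0))^+$. The function $\omega_n^\pm$ takes values in $[0,1]$ and vanishes outside $\{\pm f_n>0\}$. Moreover $\omega_n^+\to\chi_{\X\setminus E}$ and $\omega_n^-\to\chi_E$ a.e. The measures $\sigma_n^\pm=|\nabla\omega_n^\pm|\mm$ therefore satisfy $\liminf_n\sigma_n^\pm(A)\ge\Per(E;A)$ for all open $A$. Their sum is $2|\nabla u_n|\mm$, whose mass is at most $2\Per(E)+o(1)$. It follows that
\begin{equation}\label{eq:sigma}
\sigma_n^\pm\to\Per(E;\cdot)\quad\text{in duality with bounded continuous functions.}
\end{equation}

Consider the bounded open sets $O_\pm=\{f^\pm<\rho-3r\}\subset U$. We carry out the remaining arguments for the upper sign. For the lower sign one replaces $f_n$, $H$ and $\X\setminus E$ by $-f_n$, $-H$ and $E$.

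\step{3}{For every Lipschitz function $\varphi\ge0$ vanishing outside $O_+$,}
\begin{equation}\label{eq:limit}
-\int_{\X\setminus E}\nabla\varphi\cdot\nabla f\,\d\mm\le\int\varphi\,\d\Per(E;\cdot)+\int_{\X\setminus E}\varphi\,(\Lambda_++r+H-Kf)\,\d\mm .
\end{equation}
Let $\xi\colon\R\to[0,1]$ be Lipschitz with $\xi=1$ on $(-\infty,-3r]$ and $\xi=0$ on $[-2r,\infty)$, and put $\varphi_n=\varphi\,\xi(f_n^+-\rho_n)$. These functions are equi-Lipschitz, $\varphi_n\le\varphi$, and $\varphi_n\to\varphi$ and $|\nabla(\varphi_n-\varphi)|\to0$ a.e. On $\{\varphi_n\omega_n^+>0\}$ we have $\alpha(f_n-\rho_n)=0$. So \eqref{eq:key} gives
\begin{equation}\label{eq:upper}
\Delta f_n\le\Lambda_++r+H-Kf_n+o(1)\qquad\text{uniformly on }\{\varphi_n\omega_n^+>0\}.
\end{equation}
For any Lipschitz function $z$ with bounded support, integration by parts gives
\begin{equation}\label{eq:parts}
-\int\omega_n^+\nabla z\cdot\nabla f_n\,\d\mm=\int z|\nabla f_n|\,\d\sigma_n^++\int z\,\omega_n^+\Delta f_n\,\d\mm .
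\end{equation}
Take $z=\varphi_n$. Then \eqref{eq:sigma}, \eqref{eq:upper} and the weak convergence of $\nabla f_n$ yield \eqref{eq:limit}.

\step{4}{We have $|\nabla f|=1$ a.e.\ on $O_+\setminus E$.}
Let $\varphi$ and $\varphi_n$ be as above. By \eqref{eq:upper} and \eqref{eq:gbound}, there is a constant $C_0$ such that $\Delta f_n\le C_0$ and $\psi_n(f_n)-g_n\theta_n(f_n)\le C_0$ on $\{\varphi_n\omega_n^+>0\}$. Where in addition $f_n\ge\eps_n$, equation \eqref{eq:EL} gives
\[
1-|\nabla f_n|^2\le\frac{\eps_n^2}{f_n}(C_0-\Delta f_n)\le\eps_n(C_0-\Delta f_n).
\]
The nonnegative functions $\varphi_n\omega_n^+(C_0-\Delta f_n)$ have bounded integrals by \eqref{eq:parts}, and $\mm(\{|f_n|\le\eps_n\})\to0$. Hence
\begin{equation}\label{eq:unit}
\liminf_{n\to\infty}\int\varphi_n\omega_n^+|\nabla f_n|^2\,\d\mm\ge\int_{\X\setminus E}\varphi\,\d\mm .
\end{equation}
To transfer this to $f$ we use the truncation argument of \cite{BM}. For $\kappa>0$, apply \eqref{eq:parts} to
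\[
z=\varphi_n\min\{2\kappa,(\kappa+f-f_n)^+\}.
\]
Since $0\le z\le2\kappa\varphi_n$, we obtain
\[
\int_{\{|f_n-f|<\kappa\}}\varphi_n\omega_n^+\,\nabla(f_n-f)\cdot\nabla f_n\,\d\mm\le C\kappa
\]
with $C$ independent of $n$ and $\kappa$. The integrand is uniformly bounded, and $\mm(O_+\cap\{|f_n-f|\ge\kappa\})\to0$. Let $n\to\infty$ and then $\kappa\to0$. By \eqref{eq:unit} and weak convergence,
\[
\int_{\X\setminus E}\varphi\,\d\mm\le\int_{\X\setminus E}\varphi|\nabla f|^2\,\d\mm .
\]
As $|\nabla f|\le1$, the claim follows. In particular, $O_+\setminus E$ and $O_+\cap\{f>0\}$ agree up to a null set.

\step{5}{Identification of $f$ with the signed distance.}
Write $S=\spt\Per(E;\cdot)$. Let $x\in O_+$ with $f(x)>0$, and for small $\kappa>0$ and large $M$ put
\[
\varphi=e^{-Mf^+}\big(f(x)+\kappa-\sfd(\cdot,x)-f^+\big)^+ .
\]
Where $\varphi>0$ we have $f^+-\rho\le f(x)-\rho(x)+\kappa<-3r$, so $\varphi$ vanishes outside $O_+$. By Step 4, $-\nabla\varphi\cdot\nabla f\ge M\varphi$ a.e.\ on $\X\setminus E$. Also $\int_{\X\setminus E}\varphi\,\d\mm>0$, since $\varphi(x)>0$ and $x\in E^{\rm out}$. For large $M$, inequality \eqref{eq:limit} thus forces $\int\varphi\,\d\Per(E;\cdot)>0$, and so $\dist(x,S)<f(x)+\kappa$. Together with \eqref{eq:signs} and $S\subset\partial E$, this shows that $f(x)=\delta(x)=\dist(x,S)$.

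Now use both signs. By Step 4, $f\ne0$ a.e.\ on the open set $O=\{|f|<\rho-3r\}$. By continuity,
\begin{equation}\label{eq:identify}
f=\delta\quad\text{and}\quad|\delta|=\dist(\cdot,S)\quad\text{on }O,\qquad\mm(O\cap\partial E)=0 .
\end{equation}
In view of \eqref{eq:signs}, we get $O=\{|\delta|<\rho-3r\}$ and $O_\pm=\{\delta^\pm<\rho-3r\}$, and $f^\pm=\delta^\pm$ on $O_\pm$.

\step{6}{Conclusion.}
As $r\to0$, the sets $O$ increase to $U^+\cup U^-\cup(\partial E\cap U)$. So i) and ii) follow from \eqref{eq:identify} and Step 4. Let $\varphi$ be as in iii), and let $\xi_j\ge0$ be nonincreasing Lipschitz functions that increase to $\chi_{(-\infty,-3r)}$ as $j\to\infty$. Since $|\nabla\rho|\le1=|\nabla\delta|$ a.e.\ on $O_+\cap\{\delta>0\}$, we have $-\nabla\big(\xi_j(\delta^+-\rho)\big)\cdot\nabla\delta\ge0$ there. Apply \eqref{eq:limit} to $\varphi\,\xi_j(\delta^+-\rho)$, drop this nonnegative term and let $j\to\infty$. The result is
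\[
-\int_{\{0<\delta<\rho-3r\}}\nabla\varphi\cdot\nabla\delta\,\d\mm\le\int_U\varphi\,\d\Per(E;\cdot)+\int_{\{0<\delta<\rho-3r\}}\varphi\,(\Lambda_++r+H-K\delta)\,\d\mm .
\]
The number $H$ may depend on $r$, but it is bounded by $\Lip(h)$ and is the same for both signs. Letting $r\to0$ along a sequence on which $H$ converges, we obtain \eqref{eq:main}.\end{proof}

\begin{corollary}\label{cor:HK}
In the setting of Theorem \ref{thm:main}, put $J_\pm(s)=\exp\big((\Lambda_\pm\pm H)s-Ks^2/2\big)$. Then
\begin{equation}\label{eq:HK}
\int_{U^\pm}\xi(|\delta|)\,\d\mm\le\Per(E;U)\int_0^\infty\xi(s)J_\pm(s)\,\d s
\end{equation}
for every Borel function $\xi\ge0$, and
\begin{equation}\label{eq:mink}
\lim_{t\to0}\frac{\mm(U^\pm\cap\{|\delta|<t\})}t=\Per(E;U).
\end{equation}
Moreover, for $\Per(E;\cdot)$-a.e.\ $y\in U$ there are points $x_\pm\in U^\pm$ with $\sfd(x_\pm,y)=|\delta(x_\pm)|$. Thus $y$ is touched both by a ball contained in $E^{\rm out}$ and by a ball contained in $E^{\rm in}$.
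\end{corollary}

\begin{proof}
We treat the upper sign, and may take $\xi\in C_c([0,\infty))$. For a nonempty compact set $C\subset U^+$ let
\[
q(y)=\delta^+(y)+\min_{x\in C}\big(\sfd(x,y)-\delta(x)\big),\qquad b(s)=\frac1{J_+(s)}\int_s^\infty\xi J_+ .
\]
The function $q$ is nonnegative, vanishes on $C$ and has bounded sublevel sets. By Theorem \ref{thm:main} ii), $\nabla q\cdot\nabla\delta\ge0$ a.e.\ on $U^+$. Also $-b'(s)=(\Lambda_++H-Ks)b(s)+\xi(s)$. Using $\varphi=b(\delta^+)(1-jq)^+$ in \eqref{eq:main} and letting $j\to\infty$, we get
\[
\int_C\xi(\delta)\,\d\mm\le\Per(E;U\cap\{q=0\})\int_0^\infty\xi J_+ .
\]
A point $y\in\partial E$ has $q(y)=0$ exactly when $\sfd(x,y)=\delta(x)$ for some $x\in C$. Exhausting $U^+$ by compact sets up to a null set, we find a Borel set $T\subset U$ of such points $y$ for which \eqref{eq:HK} holds even with $\Per(E;T)$ in place of $\Per(E;U)$.

On the other hand, $\min\{1,\delta^+/t\}\to\chi_{\X\setminus E}$ a.e.\ in $U$ as $t\to0$, by Theorem \ref{thm:main} i). Lower semicontinuity on the open sets $A\Subset U$ gives
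\[
\Per(E;U)\le\liminf_{t\to0}\frac{\mm(U^+\cap\{\delta<t\})}t\le\limsup_{t\to0}\frac{\mm(U^+\cap\{\delta<t\})}t\le\Per(E;T).
\]
This proves \eqref{eq:mink} and $\Per(E;U\setminus T)=0$.
\end{proof}

The estimates are sharp. A half-space in Gaussian space is a $(0,0,h)$-minimizer for a suitable $h\in C^1$, and it gives equality in \eqref{eq:main} and \eqref{eq:HK}.

\section{Inner approximation by BV-extension domains}\label{sec:ext}

Let $\Omega\subset\X$ be a bounded domain and $\lambda>0$. The two functionals considered in \cite{KLR} are
\[
M_\lambda(F)=\Per(F)+\lambda\mm(\Omega\setminus F)\ \text{ for }F\subset\Omega,\qquad
\widetilde M_\lambda(F)=\Per(F)+\lambda\mm(\Omega\triangle F)\ \text{ for }F\subset\X .
\]
Their minimizers are $(\lambda,\lambda,0)$-minimizers in $\Omega$ and in $\X$, respectively, so Theorem \ref{thm:main} gives them open representatives. Closed representatives exist as well. For this, minimality among subsets is enough.

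\begin{proposition}\label{prop:closed}
Let $(\X,\sfd,\mm)$ be an $\RCD(K,\infty)$ space. Suppose that $E$ has finite measure and finite perimeter, and that $\Per(E)\le\Per(F)+\lambda\mm(E\setminus F)$ for all Borel sets $F\subset E$. Then $E$ has a closed representative. In particular, so do all minimizers of $M_\lambda$ and $\widetilde M_\lambda$.
\end{proposition}

\begin{proof}
Assume $\mm(E)>0$. By Lemma \ref{lma:basic} ii), there is a minimizer $E_j$ of
\[
F\mapsto\Per(F)+2\lambda\mm(E\setminus F)+j\,\mm(F\setminus E).
\]
It is a $(2\lambda,j,0)$-minimizer in $\X$, and the minimum is at most $\Per(E)$. A subsequence of $(E_j)$ converges a.e.\ to a set $F\subset E$ with $\Per(F)+2\lambda\mm(E\setminus F)\le\Per(E)$, so $F=E$ a.e.

Let $\delta_j$ be the signed distance of $E_j$. Along a further subsequence, $\delta_j^+$ converges pointwise to a $1$-Lipschitz function $D\ge0$ that vanishes a.e.\ on $E$. By Theorem \ref{thm:main} i), Fatou's lemma and \eqref{eq:HK},
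\[
\mm(\{D<t\}\setminus E)\le\liminf_{j\to\infty}\mm(\{0<\delta_j<t\})\le\Per(E)\int_0^te^{2\lambda s-Ks^2/2}\,\d s .
\]
Letting $t\to0$ shows that $\{D=0\}$ is a closed representative of $E$.
\end{proof}

The interior of a minimizer is an extension set because of the exact identity \eqref{eq:mink}, which excludes slits like those in \cite[Example 4.1]{KLR}.

\begin{theorem}\label{thm:domain}
Let $(\X,\sfd,\mm)$ be an $\RCD(K,\infty)$ space, $\Omega\subset\X$ a bounded domain and $\eps>0$. There are a domain $A\subset\Omega$ with $\mm(\Omega\setminus A)<\eps$ and a constant $\lambda$ such that the zero extension $\bar u$ of every $u\in BV(A)$ satisfies
\begin{equation}\label{eq:ext}
|D\bar u|(\X)\le2|Du|(A)+\lambda\|u\|_{L^1(A)} .
\end{equation}
In particular, $A$ is a $BV$-extension domain.
\end{theorem}

\begin{proof}
We may assume $\Omega\neq\X$. Put $\rho=\dist(\cdot,\X\setminus\Omega)$ and $\zeta_r=\min\{1,(\rho/r-2)^+\}$. Let $E$ minimize
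\[
F\mapsto M_\lambda(F)+\int_F\frac{\d\mm}\rho
\]
among Borel subsets of $\Omega$; it exists by Lemma \ref{lma:basic} ii). For each $r>0$ it is a $(\lambda,1/r,0)$-minimizer in $\{\rho>r\}$. By Theorem \ref{thm:main}, the open set $A_\lambda=E^{\rm in}\cap\Omega$ is a representative of $E$. The sets $\{\rho>s\}$ have finite perimeter for a.e.\ $s$, and comparison with them shows that $\mm(\Omega\setminus A_\lambda)\to0$ as $\lambda\to\infty$.

\step{1}{Inequality \eqref{eq:ext} holds for $A_\lambda$.}
For $0<2t<r$, the Lipschitz function $\varphi=\zeta_r\min\{1,(-\delta/t-1)^+\}$ has closed support contained in $A_\lambda$. By \eqref{eq:HK} with $U=\{\rho>r\}$,
\[
\int|\nabla\varphi|\,\d\mm\le3\int_{E\cap\{\rho<3r\}}\frac{\d\mm}\rho+\frac{\Per(E)}t\int_t^{2t}e^{s/r-Ks^2/2}\,\d s .
\]
Letting $t\to0$ and then $r\to0$, we find such functions $\varphi_k\to\chi_E$ in $L^1$ with $\limsup_k\int|\nabla\varphi_k|\,\d\mm\le\Per(E)$.

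We can now follow the argument of \cite[Lemma 3.2]{KLR}. Let $F\subset A_\lambda$ with $\Per(F;A_\lambda)<\infty$, and let $v_i\colon A_\lambda\to[0,1]$ be locally Lipschitz functions realizing this perimeter. By the Leibniz rule,
\[
|D(\varphi_kv_i)|(\X)+|D(\varphi_k(1-v_i))|(\X)\le\int|\nabla\varphi_k|\,\d\mm+2\int_{A_\lambda}\lip_a(v_i)\,\d\mm .
\]
Letting $i\to\infty$ and then $k\to\infty$ gives
\begin{equation}\label{eq:split}
\Per(F)+\Per(A_\lambda\setminus F)\le\Per(A_\lambda)+2\Per(F;A_\lambda).
\end{equation}
Minimality gives $\Per(A_\lambda)\le\Per(A_\lambda\setminus F)+\lambda\mm(F)$. Hence $\Per(F)\le2\Per(F;A_\lambda)+\lambda\mm(F)$. Applying this to $\{u>s\}$ and $\{u<-s\}$ for $s>0$, and using the coarea formula, we obtain \eqref{eq:ext}.

\step{2}{For each $r>0$, $\Per(A_\lambda;\{\rho>3r\})\to0$ as $\lambda\to\infty$.}
If $\lambda\ge1/r$, minimality gives $\Per(A_\lambda)\le\Per(A_\lambda\cup\{\zeta_r>s\})$ for $0<s<1$. By the coarea formula, \eqref{eq:approx} and the Leibniz rule,
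\[
\Per(A_\lambda)\le\big|D\big(\zeta_r+(1-\zeta_r)\chi_{A_\lambda}\big)\big|(\X)\le\int(1-\zeta_r)\,\d\Per(A_\lambda;\cdot)+\frac{\mm(\Omega\setminus A_\lambda)}r .
\]
So $\int\zeta_r\,\d\Per(A_\lambda;\cdot)\le\mm(\Omega\setminus A_\lambda)/r\to0$.

\step{3}{Choice of a component.}
The components of $A_\lambda$ are open, since $\X$ is a length space, and each of them inherits \eqref{eq:ext}. Suppose that for all $\lambda$ every component has measure at most $\mm(\Omega)-\eps$. Put $c=\min\{\eps,\mm(\Omega)/3\}$. For large $\lambda$ there is then a union $F_\lambda$ of components with $c\le\mm(F_\lambda)\le\mm(\Omega)-c$.

Since $\Per(F_\lambda;A_\lambda)=0$, inequality \eqref{eq:split} forces equality in $\Per(A_\lambda;\cdot)\le\Per(F_\lambda;\cdot)+\Per(A_\lambda\setminus F_\lambda;\cdot)$. Thus $\Per(F_\lambda;\cdot)\le\Per(A_\lambda;\cdot)$. By Step 2 and Lemma \ref{lma:basic} ii), applied to $\zeta_r\chi_{F_\lambda}$ for a sequence $r\to0$, a subsequence of $(F_\lambda)$ converges a.e.\ to a set $F\subset\Omega$ with
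\[
\Per(F;\Omega)=0,\qquad c\le\mm(F)\le\mm(\Omega)-c .
\]
For a.e.\ $s>0$, the set $F\cap\{\rho>s\}$ has finite perimeter and is a $(0,0,0)$-minimizer in $\{\rho>s\}$. Theorem \ref{thm:main} i) then gives $\partial F\cap\Omega=\emptyset$. So $F^{\rm in}$ and $F^{\rm out}$ disconnect $\Omega$, a contradiction.
\end{proof}

Without the curvature bound, both results of this section fail.

\begin{example}\label{ex:lines}
Let $\X=\R\times[0,1]$ with the Euclidean distance, and let $\Omega=(0,1)^2$. For a dyadic rational $q\in(0,1)$ with reduced denominator $2^n$, put $L_q=\R\times\{q\}$ and
\[
w_q(x)=e^{-n^2}\ \text{ if $n$ is even},\qquad w_q(x)=e^{nx-n^2}\ \text{ if $n$ is odd}.
\]
Call $L_q$ even or odd accordingly, and let $\mm=\sum_qw_q\mathcal H^1|_{L_q}$. This measure is finite and positive on balls.

Restricting approximating functions to the lines shows that $|Du|(\X)$ is at least the sum of the weighted one-dimensional variations of $u$ on the lines. Conversely, within a bounded set, the $2s$-neighbourhood of $L_q$ with $L_q$ removed has measure $o(s)$. Using cutoffs in the second variable that equal $1$ on the $s$-neighbourhood, we see that $|D\chi_{L_q}|=0$, and that the perimeter of a bounded interval in $L_q$ is the sum of the weights at its endpoints. By subadditivity and lower semicontinuity, the perimeter of any set of finite measure is the sum of its weighted perimeters on the lines.

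\smallskip\noindent{\color{blue}\textsc{Claim 1}}: \emph{No nonempty open set $A\subset\Omega$ is a $BV$-extension set.}
The set $A$ meets odd lines $L_q$ with $n$ arbitrarily large. Let $b=\sup\{x:(x,q)\in A\}$ and $u=\chi_{A\cap L_q}$. Then $\|u\|_{BV(A)}=\mm(A\cap L_q)\le w_q(b)/n$. The restriction to $L_q$ of any $BV$ extension of $u$ has left limit $1$ at $b$. Its unweighted variation and $L^1$ norm on $[b,b+1]$ therefore add up to at least $1$. So the extension has norm at least $w_q(b)$.

\smallskip\noindent{\color{blue}\textsc{Claim 2}}: \emph{For $\lambda>2$, the functionals $M_\lambda$ and $\widetilde M_\lambda$ have minimizers, and none of them has a closed representative.}
Both problems can be solved line by line. On an even line the unique minimizer is $\Omega\cap L_q$. On an odd line every set $F$ of finite measure has $\Per(F)\ge n\,\mm(F)$, so for $n>\lambda$ the minimizer is null. On the finitely many remaining lines minimizers exist by one-dimensional compactness. A closed representative would contain $\Omega\cap L_q$ for all even lines, and hence all of $\Omega$, which is impossible.
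\end{example}

\section{Isoperimetric sets and the isoperimetric profile}\label{sec:iso}

Suppose that $\mm(\X)=1$. The \emph{isoperimetric profile} is
\[
I(v)=\inf\{\Per(F):\mm(F)=v\},\qquad v\in[0,1],
\]
and a set attaining the infimum is called \emph{isoperimetric}. We follow the classical route from tube estimates to the profile, as in \cite{BP,Bayle,APPS}.

\begin{theorem}\label{thm:profile}
Let $(\X,\sfd,\mm)$ be an $\RCD(K,\infty)$ probability space with more than one point.
\begin{itemize}
\item[i)] On $(0,1)$ the profile $I$ is finite, positive and locally Lipschitz, and
\[
I''\le-\frac KI
\]
in the sense of distributions. In particular, $I$ is concave on $(0,1)$ if $K\ge0$.
\item[ii)] Isoperimetric sets exist for every volume in $(0,1)$. Each such set $E$ has $\mm(\partial E)=0$, and there is $H\in\R$ such that weakly
\[
\Delta\delta\le H-K\delta\ \text{ in }E^{\rm out},\qquad\Delta\delta\ge H-K\delta\ \text{ in }E^{\rm in},
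\]
and $\delta_\#\mm\le\Per(E)\,e^{Hs-Ks^2/2}\,\d s$ as measures on $\R$.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma \ref{lma:basic} ii), $I$ is lower semicontinuous, and the infimum is attained whenever it is finite.

\step{1}{If a $C^2$ function $h$ touches $I$ from below at $v_0\in(0,1)$, then $I(v_0)>0$, $I$ is finite on $(0,1)$, and $h''(v_0)\le-K/I(v_0)$.}
Changing $h$ away from $v_0$, we may assume that it is Lipschitz on $\R$ and that $h\le I$ on $[0,1]$. Put $p=I(v_0)$, $H=h'(v_0)$ and $J(s)=e^{Hs-Ks^2/2}$. An isoperimetric set $E$ of volume $v_0$ is a $(0,0,h)$-minimizer in $\X$. By Theorem \ref{thm:main} i) and \eqref{eq:HK}, $\delta_\#\mm\le pJ(s)\,\d s$. In particular $p>0$.

The function $v(t)=\mm(\{\delta<t\})$ is locally Lipschitz, takes every value in $(0,1)$, and has $v(0)=v_0$. Approximating $\chi_{\{\delta<t\}}$ by piecewise affine functions of $\delta$ gives
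\begin{equation}\label{eq:profile}
h(v(t))\le I(v(t))\le\liminf_{s\downarrow0}\frac{v(t+s)-v(t)}s\le pJ(t)\qquad\text{for all }t\in\R .
\end{equation}
So $I$ is finite. Near $t=0$, \eqref{eq:profile} first gives $v'(t)=p+O(|t|)$ a.e. Inserting this into $h(v(t))$ improves it to $v'(t)=p+pHt+O(t^2)$. Thus $v(t)=v_0+pt+pHt^2/2+O(|t|^3)$, and
\begin{align*}
h(v(t))&=p+pHt+\big(pH^2+p^2h''(v_0)\big)t^2/2+o(t^2),\\
pJ(t)&=p+pHt+\big(pH^2-pK\big)t^2/2+o(t^2).
\end{align*}
Now \eqref{eq:profile} yields $h''(v_0)\le-K/p$.

\step{2}{Proof of i).}
By the coarea formula, $I(v_1)<\infty$ for some $v_1\in(0,1)$. For large $M$, the function $I(v)+M(v-v_1)^2$ attains its minimum in $(0,1)$, which produces a touching function. So $I$ is finite by Step 1. It is positive, because otherwise $h=0$ would touch it.

Recall that a finite lower semicontinuous function on an open interval is concave if every $C^2$ function touching it from below has nonpositive second derivative at the contact point. Since $1/I$ is locally bounded, Step 1 shows that $I(v)-Cv^2$ is concave on any given compact subinterval of $(0,1)$ when $C$ is large. Hence $I$ is locally Lipschitz. Take $\Phi\in C^2((0,1))$ with $\Phi''=K/I$. The same criterion shows that $I+\Phi$ is concave, which is the asserted inequality.

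\step{3}{Proof of ii).}
Existence follows from the finiteness of $I$. Let $E$ be isoperimetric with volume $v_0\in(0,1)$. By i), the function $h(v)=I(v_0)-L|v-v_0|$ lies below $I$ on $[0,1]$ when $L$ is large. So $E$ is a $(0,0,h)$-minimizer in $\X$, and Theorem \ref{thm:main} and Corollary \ref{cor:HK} apply.
\end{proof}

The Gaussian profile satisfies $I''=-1/I$, so the inequality in i) is sharp.

\section{Open questions}\label{sec:q}

Theorem \ref{thm:domain} rests on the zero extension, and so it says nothing about Sobolev functions with exponent larger than one.

\begin{question}
Let $1<p<\infty$. Can every bounded domain in an $\RCD(K,\infty)$ space be approximated in measure from inside by $W^{1,p}$-extension domains?
\end{question}

The proof of Proposition \ref{prop:key} uses the linearity of the Laplacian, whereas the conclusions of Corollary \ref{cor:HK} make sense in any metric measure space.

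\begin{question}
Does a $(\Lambda_+,\Lambda_-,0)$-minimizer in a ${\sf CD}(K,\infty)$ space have a boundary of measure zero, and does it satisfy \eqref{eq:HK}?
\end{question}

Finally, density estimates apply to sets that minimize the perimeter only up to a multiplicative constant \cite{KKLS}, while our argument needs a minimizer of an actual functional.

\begin{question}
Does every set with quasiminimal boundary in an $\RCD(K,\infty)$ space have an open representative?
\end{question}

\end{document}
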